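# Ergodicity and Storage Capacity of Growing Pólya String Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Pólya string models whose mutations are local but otherwise arbitrary. They may duplicate, insert, substitute or delete, with probabilities that depend on the context. For every such rule, we prove that all substring frequencies converge almost surely on the event that the string grows linearly in the number of steps. If every substitution has positive probability and such growth is possible, the limit is unique and attracts every stationary initial law exponentially fast. Thus the positive-rates conjecture, which is false for strings of fixed length, is true for growing strings. We then show that a growing string may nevertheless retain, forever, an amount of information linear in the length of its seed. For binary strings under tandem duplications and deletions of any bounded lengths, and substitutions, we find the exact threshold: the net growth rate must exceed four times the substitution rate.

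## I. Introduction

Mutations both lengthen and shorten DNA, and their rates depend on the surrounding letters. Slipped-strand mispairing, for example, can add a unit to a tandem repeat or remove one. Data stored in a living organism is exposed to all these processes at once. Two basic questions are what the sequence eventually looks like, and how much of the data remains in it.

Elishco, Farnoud, Schwartz and Bruck [4] introduced *Pólya string models* to study mutation probabilistically. Their results on noisy duplication rest on the limiting frequencies of letters and pairs of letters. They asked about longer duplications, other kinds of noise, and context-sensitive rules. Lou *et al.* [11] found the limiting substring frequencies under tandem duplications and substitutions, and left deletions open. Elishco [3] treated rules that replace one letter by a nonempty word of fixed mean length, and Koram and Elishco [10] proved a central limit theorem for them.

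In probability theory these processes are called random grammars. Malyshev [12] constructed their infinite-volume dynamics. To our knowledge, their long-time behavior has been described only for special classes, such as context-free grammars and small perturbations [12], [15]. The general question is delicate even when the length is fixed. The *positive-rates conjecture* asserted that a one-dimensional local system in which every substitution has positive rate is ergodic, and Gács [6] refuted it. Toom [18] found a simple non-ergodic process with deletions. Simulations by Ramos and Toom [16] then suggested that non-ergodicity is compatible with positive rates and growth.

The methods of [3], [4], [10], [11] require the expected change in the counts of length-$k$ substrings to be determined by those counts. This fails for deletions, where length $k$ involves longer substrings, and so on without end. Moreover, a general rule may shrink some strings and expand others, so it need not have a positive drift.

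The goal of this paper is to treat all local rules, assuming only that the string grows. The main contributions are the following.

1. For every rule and seed, all substring frequencies converge almost surely on the event of linear growth (Theorem 10).
2. Every growing irreducible rule is exponentially ergodic (Theorem 13). This includes all growing rules with positive substitution probabilities. It excludes the behavior proposed in [16] whenever the growth is exponential in time.
3. A second exponent governs the memory of the seed. Below half the growth exponent, the frequencies have Gaussian fluctuations that do not depend on the seed (Theorem 15). Above it, a positive number of bits per seed letter survives forever (Theorem 17). For binary duplication, deletion and substitution systems, this threshold is exact even for a reader who sees the whole string (Theorem 19).

The main tool is a space of almost additive functions of strings. On this space, the exponentially growing part of the mean evolution is finite dimensional above any positive rate. A growing string therefore behaves like a Pólya urn with finitely many colors, although no finite set of substring counts need be closed.

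Several ingredients are classical. Almost additive functions are quasimorphisms, of which substring counts are standard examples [2], and our regularity condition resembles that of Walters [19]. The use of Nussbaum's formula [14] follows Hennion [7]. The continuous-time embedding and the role of half the growth exponent come from urns and branching processes [1], [8], [9]. The converse in Theorem 19 applies a bound of Evans *et al.* [5], and the ratio four is known for reconstructing one bit on a Yule tree [13].

Section II gives the definitions. Section III studies the mean evolution, Section IV the substring frequencies, and Section V the memory of the seed. Section VI lists what remains open.

## II. Preliminaries

Let $\Sigma$ be a finite alphabet and $\varepsilon$ the empty string. For $x\in\Sigma^*$ and $w\in\Sigma^+$, let $N_w(x)$ be the number of occurrences of $w$ in $x$. We write $\ell(x)=|x|$ and $\mathrm{fr}_w(x)=N_w(x)/|x|$. Positive constants $c,C$ may change from line to line. They depend only on the rule and on objects fixed in the argument. Entropy $H$ and mutual information $I$ are in bits.

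**Definition 1.** A *local rule* of range $R$ is a family of numbers $\pi(u\to v)\ge0$, where $1\le|u|\le R$ and $0\le |v|\le R$. For every string, the sum of $\pi(u\to v)$ over its prefixes $u$ and over all $v$ must be at most $1$.

The model starts from a seed $S(0)=s\in\Sigma^+$. To obtain $S(n+1)$, choose a uniform position of $S(n)$. An occurrence of $u$ starting there is replaced by $v$ with probability $\pi(u\to v)$. With the remaining probability nothing changes. The empty string is absorbing. This is the *linear* model. In the *circular* model, occurrences may also wrap around the end.

The rule is *irreducible* if for every $w$ there is a $k$ such that every string of length $k$ can be rewritten, in finitely many steps, into a string containing $w$.

**Example 2.** Any rule with $\pi(a\to b)>0$ for all letters $a\ne b$ is irreducible. The system $S^{\rm tan}_{\delta_0,\delta_1}$ of [4] has $\pi(a\to aa)=1-\delta_a$ and $\pi(a\to a\bar a)=\delta_a$. It is irreducible for $0<\delta_0,\delta_1<1$, since $a$ can be rewritten into any $aw$. □

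We work in continuous time. Every position is chosen at rate $1$, and $X_t=S(n_t)$ is the string at time $t$. By the law of large numbers for the Poisson process,
$$n_t\sim\int_0^t|X_r|\,dr\tag{1}$$
almost surely on the event that the string never becomes empty. The process $e^{-Rt}|X_t|$ is a supermartingale.

We put $Q_tF(x)=\mathbb E[F(X_t)\mid X_0=x]$, always for the linear model. Its generator is
$$LF(x)=\sum_{x=yuy'}\sum_v\pi(u\to v)\big(F(yvy')-F(x)\big).$$
The function $m(t)=\sup_{x\neq\varepsilon}Q_t\ell(x)/|x|$ is submultiplicative, so the *growth exponent*
$$\gamma=\lim_{t\to\infty}t^{-1}\ln m(t)$$
exists. The *storage capacity* of the linear model is
$$\mathsf{stor}=\liminf_{m\to\infty}\frac1m\,\sup_s\,\inf_{t\ge0}I(s;X_t),$$
where $s$ ranges over random seeds in $\Sigma^m$. It measures information retained from the seed, whereas the capacity in [4] measures entropy created by mutations. All results other than those on storage hold for both linear and circular strings.

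A *cut* is a gap between letters, or an end of the string. We follow a cut in time by leaving it in place, except that a cut strictly inside a rewritten occurrence moves to the right end of the replacement. The *descendant* of a substring is the part between its two followed cuts.

A *perturbed copy* is an adapted process that makes all transitions of the linear model at their usual rates, and also makes boundary moves at total rate at most $2R$. A boundary move removes at most $R$ letters from each end and attaches at most $R$ letters to each end. The circular model, read from a marked origin, is a perturbed copy. So is the descendant of any substring in the linear model.

The number of transitions in $[0,T]$ of a perturbed copy started at $y$ is dominated by a linear birth process with immigration. Its $p$th moment is therefore at most
$$C_{p,T}(1+|y|)^p,\qquad p\ge1.\tag{2}$$
This gives the integrability needed in every use of Dynkin's formula below.

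For $F:\Sigma^*\to\mathbb C$ with $F(\varepsilon)=0$, define
$$\partial F(x,y)=F(xy)-F(x)-F(y),$$
$$\Delta F(x,w,y)=F(xwy)-F(xw)-F(wy)+F(w),$$
and put
$$D(F)=\sup_{x,y}|\partial F(x,y)|,\qquad D_k(F)=\sup_{x,y,\ |w|\ge k}|\Delta F(x,w,y)|,$$
$$\|F\|=D(F)+\max_{a\in\Sigma}|F(a)|.$$
Then $D_k(F)\le2D(F)$ and $|F(x)|\le\|F\||x|$. A transition of a perturbed copy changes $F$ by at most $C\|F\|$.

Let $\mathcal B$ be the Banach space of those $F$ with $\|F\|<\infty$ and $D_k(F)\to0$. It contains $\ell$ and all $N_w$. Each $F\in\mathcal B$ is approximated by the combination of counts
$$F^{(k)}=\sum_{|w|=k+1}\big(F(w)-F(w_1\cdots w_k)\big)N_w.$$
Indeed, appending the letters of $x$ one at a time gives
$$|F(x)-F^{(k)}(x)|\le D_k(F)|x|+k\|F\|.\tag{3}$$

Let $\mathcal M$ be the space of finite signed shift-invariant measures on $\Sigma^{\mathbb Z}$, and $\mathcal M_+$ its positive cone. Write $\nu(w)$ for the measure of the cylinder $w$. We regard $\nu$ as a bounded functional on $\mathcal B$ by
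$$\nu(F)=\lim_{n\to\infty}\frac1n\sum_{w\in\Sigma^n}\nu(w)F(w).$$
Clearly $\nu(N_w)=\nu(w)$. By (3), the limit exists for every $F\in\mathcal B$, and
$$|\nu(F)-\nu(F^{(k)})|\le D_k(F)\,|\nu|(\Sigma^{\mathbb Z}).\tag{4}$$

**Lemma 3.** *Let $\xi_n(F)=\sum_xc_n(x)F(x)$, where $c_n\ge0$ and $\sum_xc_n(x)\to0$. Suppose $\xi_n(N_w)$ has a finite limit for every $w$. Then there is a $\nu\in\mathcal M_+$ with $\xi_n(F)\to\nu(F)$ for all $F\in\mathcal B$.*

*Proof:* The functions $N_w-\sum_aN_{wa}$ and $N_w-\sum_aN_{aw}$ are bounded. The limits are therefore consistent cylinder masses of some $\nu\in\mathcal M_+$. Convergence extends to all of $\mathcal B$ by (3) and (4). ∎

For $\nu\in\mathcal M_+$, apply the lemma with $c_n(x)=n^{-1}\sum_{|w|=n}\nu(w)\Pr(X_t=x\mid X_0=w)$. It shows that the functional $\nu Q_t:F\mapsto\nu(Q_tF)$ belongs to $\mathcal M_+$. If $\nu$ is a probability measure, then $\nu(Q_t\ell)\ge e^{-Rt}$, since a letter stays untouched with at least this probability. The law at time $t$ of an *infinite string* with initial law $\nu$ is
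$$\nu^{(t)}=\nu Q_t/\nu(Q_t\ell).$$
A probability measure $\nu\in\mathcal M_+$ is a *steady state of rate $\rho$* if $\nu Q_t=e^{\rho t}\nu$ for all $t\ge0$.

## III. The Mean Evolution

In this section the rule is arbitrary. We first show that $Q_t$ preserves almost additivity.

**Lemma 4.** *For every $T$ there is a $C_T$ such that $\|Q_tF\|\le C_T\|F\|$ for all $t\le T$ and $F\in\mathcal B$.*

*Proof:* Put $G_t=Q_tF$, so that $|G_t(x)|\le e^{Rt}\|F\||x|$. Run independent linear models $X,Y$ from $x,y$. Their concatenation evolves as the linear model, except that occurrences straddling the cut are not rewritten. Let $\Psi_r(x,y)$ be the part of the sum $LG_r(xy)$ that comes from these occurrences. Dynkin's formula for $G_{t-r}(X_rY_r)$ gives
$$\partial G_t(x,y)=\mathbb E\,\partial F(X_t,Y_t)+\int_0^t\mathbb E\,\Psi_{t-r}(X_r,Y_r)\,dr.\tag{5}$$

For $0<\eta\le1$, let
$$d_\eta(t)=\sup_{x,y}\frac{|\partial G_t(x,y)|}{1+\eta|xy|}.$$
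This is bounded on $[0,T]$. We have
$$G_r(yuy')=G_r(y)+G_r(u)+G_r(y')+\partial G_r(y,uy')+\partial G_r(u,y'),$$
and straddling occurrences have total rate at most $R$. Hence
$$|\Psi_r(x,y)|\le C_T\|F\|+C\,d_\eta(r)(1+\eta|xy|).$$
Also $\mathbb E(1+\eta|X_rY_r|)\le e^{Rr}(1+\eta|xy|)$. Thus (5) yields
$$d_\eta(t)\le C_T\|F\|+C_T\int_0^td_\eta(r)\,dr,$$
with constants independent of $\eta$. Apply Gronwall's inequality and let $\eta\to0$. ∎

The next lemma says that a long middle part separates the two ends of a string. It is essential that the first constant does not depend on time.

**Lemma 5.** *For $k\ge j\ge R$ and $F\in\mathcal B$,*
$$D_k(Q_tF)\le4D_j(F)+C_t\frac jk\|F\|.$$
*In particular, $Q_t$ maps $\mathcal B$ into itself.*

*Proof:* Fix $x,w,y$ with $|w|\ge k$. We couple the models started from $xwy$, $xw$, $wy$ and $w$. The state of the coupling is a tuple $(x_0,x_1,w,y_0,y_1)$, which represents the four strings $x_iwy_{i'}$. Initially $x_0=y_0=\varepsilon$, $x_1=x$ and $y_1=y$.

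While $|w|\ge R$, each occurrence that can be rewritten in one of these strings is of exactly one of the following kinds.

- It lies in $w$. We rewrite it in $w$, and hence in all four strings.
- It starts in $x_i$, and so lies in $x_iw$. We first move the prefix of $w$ that it uses to the ends of both $x_0$ and $x_1$. We then rewrite it in $x_i$. The two strings containing $x_{1-i}$ are unchanged.
- It ends in $y_{i'}$. We proceed symmetrically.

Each transition is made at its usual rate. Until the first time $\tau$ at which $|w|<j$, each of the four strings evolves as the linear model.

Transitions that shorten $w$ have total rate at most $|w|+4R$, and shorten it by at most $R$. For $n\ge R$,
$$(n+4R)\Big(\frac1{n-R+1}-\frac1{n+1}\Big)\le\frac{5R^2}{n+1}.$$
So $e^{-5R^2r}/(1+|w|)$ is a supermartingale in the time $r$, up to $\tau$. It follows that
$$\Pr(\tau\le t)\le e^{5R^2t}j/k.$$

In any state of the coupling, put
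$$\Box G=\sum_{i,i'}(-1)^{i+i'}G(x_iwy_{i'})=\sum_{i,i'}(-1)^{i+i'}\Delta G(x_i,w,y_{i'}).$$
Then $|\Box G|\le4D_{|w|}(G)\le8\|G\|$. By optional stopping, $\Delta Q_tF(x,w,y)$ is the expectation of $\Box Q_{t-(\tau\wedge t)}F$ in the state at time $\tau\wedge t$. On $\{\tau>t\}$ this has modulus at most $4D_j(F)$. On $\{\tau\le t\}$ it has modulus at most $8C_t\|F\|$, by Lemma 4. ∎

We use the following theorem of Nussbaum [14]. Let $T$ be a bounded operator on a complex Banach space. Suppose that, for each $n$, the image of the unit ball under $T^n$ is covered by finitely many sets of diameter $d_n$. If $r>\limsup d_n^{1/n}$, then the spectrum of $T$ in $\{|\zeta|\ge r\}$ consists of finitely many eigenvalues of finite algebraic multiplicity.

**Theorem 6.** *For every $\theta>0$ outside a discrete subset of $(0,\infty)$, there is a decomposition $\mathcal B=E_\theta\oplus Z_\theta$ into closed subspaces invariant under all $Q_t$, with the following properties.*

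1. *The space $E_\theta$ is finite dimensional. On it, $Q_t=e^{tL}$, and all eigenvalues of $L$ have real part greater than $\theta$.*
2. *For $F\in Z_\theta$ and $t\ge0$, we have $\|Q_tF\|\le Ce^{\theta t}\|F\|$.*

*Proof:* Given $x,y$ and $k\ge1$, write $x=x'u$ and $y=vy'$, with $|u|=\min(k,|x|)$ and $|v|=\min(k,|y|)$. For every $G\in\mathcal B$,
$$\partial G(x,y)=\partial G(u,v)+\Delta G(x',u,y)+\Delta G(u,v,y').$$
Each $\Delta$ term either vanishes or has a middle argument of length $k$. Therefore
$$\|G\|\le2D_k(G)+4\max_{|w|\le2k}|G(w)|.$$

Fix $n$. By Lemma 5 with $j=R$, there is a $k$ such that $D_k(Q_nF)\le9\|F\|$ for all $F$. Hence
$$\|Q_nF\|\le18\|F\|+4\max_{|w|\le2k}|Q_nF(w)|.$$
Partition the unit ball into finitely many classes on which each of the values $Q_nF(w)$, $|w|\le2k$, varies by at most $1/4$. The image of each class has diameter at most $37$, whatever $n$ is.

Nussbaum's theorem thus applies to $Q_1$ for every $r>1$. If the circle $|\zeta|=e^\theta$ misses the spectrum, let $E_\theta$ and $Z_\theta$ be the spectral subspaces for its exterior and interior. They are invariant because $Q_t$ commutes with $Q_1$. Property 2 follows from the spectral radius formula and Lemma 4. On $E_\theta$, continuity of $t\mapsto Q_tF(x)$ for each $x$ implies norm continuity. So $Q_t$ is a matrix exponential there, and its generator is $L$. ∎

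We call such a $\theta$ *admissible*, and write $\Pi$ for the projection onto $E_\theta$ along $Z_\theta$. On $E_\theta$, the operator $Q_t$ is also defined for $t<0$. The next lemma connects the mean evolution with the random string.

**Lemma 7.** *Let $Y$ be a perturbed copy started at $y$, and let $F\in\mathcal B$. For $0\le r\le t$,*
$$Q_{t-r}F(Y_r)=Q_tF(y)+A_r+M_r,$$
*where $A_0=M_0=0$ and $M$ is a martingale. With $g_r=\|Q_{t-r}F\|$, we have*
$$|dA_r|\le Cg_r\,dr,\qquad|M_r-M_{r-}|\le Cg_r,\qquad d\langle M\rangle_r\le Cg_r^2(1+|Y_r|)\,dr.$$
*If $F\in E_\theta$, this holds for all $r\ge0$.*

*Proof:* In Dynkin's formula, the time derivative cancels the drift of the ordinary transitions. The remaining drift $A$ comes from boundary moves. All transitions together have rate at most $|Y_r|+2R$, and each changes the function by at most $Cg_r$. ∎

## IV. Substring Frequencies

We distinguish two cases. For an arbitrary rule the limit may be random, as in the classical Pólya urn. For an irreducible rule it is unique.

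For any finite set of real numbers $\omega$, there is a sequence $t_n\to\infty$ along which all $e^{i\omega t_n}$ tend to $1$. We call these *return times*.

### A. Arbitrary Rules

We first show that the string follows a solution of a finite-dimensional linear differential equation.

**Lemma 8.** *Let $b>0$, and let $\theta\in(b/2,3b/5)$ be admissible. There is a random linear functional $\Xi$ on $E_\theta$ such that, for each $F\in\mathcal B$,*
$$F(X_t)=\Xi(Q_t\Pi F)+O(e^{3bt/4})$$
*almost surely on the event $\{\sup_te^{-bt}|X_t|<\infty\}$.*

*Proof:* Fix an integer $K$, and let $T$ be the first time at which $|X_t|>Ke^{bt}$. It suffices to work on $\{T=\infty\}$. We stop all martingales at $T$, and allow constants to depend on $K$.

First let $F\in E_\theta$, so that $\|Q_{-r}F\|\le Ce^{-\theta r}$. Apply Lemma 7 with $t=0$. The drift has finite total variation, and the stopped martingale is bounded in $L^2$ because $2\theta>b$. So $Q_{-r}F(X_r)$ converges to a limit $\Xi(F)$, which is linear in $F$. Lemma 7 with $t=n$ and Doob's inequality give
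$$\mathbb E\Big[\sup_{r\ge n}|Q_{n-r}F(X_r)-\Xi(Q_nF)|^2;\ T=\infty\Big]\le Ce^{bn}.$$
By the Borel–Cantelli lemma, the supremum of the absolute difference is $O(e^{3bn/4})$. This holds for a basis of $E_\theta$, and hence uniformly on its bounded subsets. For $r\in[n,n+1]$, replacing $F$ by $Q_{r-n}F$ gives the claim.

Now let $F\in Z_\theta$. Lemma 7 gives
$$\mathbb E\big[|F(X_t)|^2;\ T=\infty\big]\le Ce^{2\theta t}.$$
Divide $[n,n+1]$ into $\lceil e^{bn/4}\rceil$ equal intervals. The probability that $T=\infty$ and $|F(X_t)|>e^{3bn/4}$ at some endpoint is at most $Ce^{(2\theta-5b/4)n}$, which is summable. Before $T$, the number of transitions in each interval is dominated by a Poisson variable of mean $Ce^{3bn/4}$. By the Chernoff bound and Borel–Cantelli, all these numbers are $O(e^{3bn/4})$. Since a transition changes $F$ by a bounded amount, the estimate extends to all $t$. ∎

A solution of a linear equation may oscillate. The next lemma excludes this at the leading order, by a lattice argument familiar from the theory of positive operators [17].

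**Lemma 9.** *Let $\eta_0\in\mathcal M_+$ satisfy $\eta_0Q_t=e^{\rho t}\eta_0$, with $\rho>0$. Let $\eta\ne0$ be a complex shift-invariant measure with $|\eta(w)|\le\eta_0(w)$ for all $w$. If $\eta Q_t=e^{(\rho+i\omega)t}\eta$ for all $t\ge0$, with $\omega$ real, then $\omega=0$.*

*Proof:* Let $\mathcal V$ be the set of $\zeta\in\mathcal M$ with $-C\eta_0\le\zeta\le C\eta_0$ for some $C$. This is a vector lattice. The positive maps $P_t\zeta=e^{-\rho t}\zeta Q_t$ fix $\eta_0$, and so preserve each of these order intervals.

Choose an admissible $\theta<\rho$. For $\zeta\in\mathcal V$, the functionals $P_t\zeta$ are bounded and tend to zero on $Z_\theta$. The Jordan form on $E_\theta$ gives
$$P_t\zeta=\sum_{\omega'}e^{i\omega't}\zeta_{\omega'}+o(1)\quad\text{in }\mathcal B^*,$$
where $\rho+i\omega'$ ranges over the eigenvalues with real part $\rho$, and $P_t\zeta_{\omega'}=e^{i\omega't}\zeta_{\omega'}$.

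Thus $J\zeta=\lim P_{t_n}\zeta$ exists along a fixed sequence of return times. The limit on cylinders is a measure in the same order interval, and by (4) this measure represents $J\zeta$. So $J$ is a positive projection of $\mathcal V$ that commutes with $P_t$. Its range $\mathcal V_0$ is finite dimensional and contains $\operatorname{Re}\eta$ and $\operatorname{Im}\eta$.

In the inherited order, $J(\zeta\vee\zeta')$ is the least upper bound of $\zeta,\zeta'$ in $\mathcal V_0$. Hence $\mathcal V_0$ is a finite-dimensional Archimedean vector lattice. Every such lattice has a basis in which its positive cone is the nonnegative orthant [17, Ch. II].

Write $P_t=e^{tK}$ in this basis. Both $e^{tK}$ and $e^{-tK}=\lim P_{t_n-t}$ have nonnegative entries. So the off-diagonal entries of both $K$ and $-K$ are nonnegative, and $K$ is a real diagonal matrix. Its eigenvalue $i\omega$ must be zero. ∎

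**Theorem 10.** *Take any local rule and any seed. Almost surely on the event $\{\liminf|S(n)|/n>0\}$, there is a possibly random steady state $\nu$, of rate $\rho>0$, such that*
$$|S(n)|/n\to\rho,\qquad\mathrm{fr}_w(S(n))\to\nu(w)\quad\text{for all }w.$$
*This event coincides almost surely with $\{\limsup t^{-1}\ln|X_t|>0\}$.*

*For each $\epsilon>0$, the steady states of rate at least $\epsilon$ span a finite-dimensional space and have finitely many distinct rates.*

*Proof:* Put $\rho=\limsup t^{-1}\ln|X_t|\le R$. If $\liminf|S(n)|/n>0$, then (1) gives $|X_t|\ge c\int_0^t|X_r|\,dr$ eventually, for a random $c>0$. Hence $\rho>0$. From now on we assume only that $\rho>0$.

Choose a rational $b\in(\rho,4\rho/3)$. Apply Lemma 8 to the countable family $\mathcal F$ consisting of $\ell$, all $N_w$, all $Q_1N_w$, and a basis of $E_\theta$. Up to an error $O(e^{3bt/4})$, each of $|X_t|$ and $\|\Xi Q_t\|$ is bounded by a constant multiple of the other. So $\|\Xi Q_t\|$ has exponential rate $\rho$. By the Jordan form, there is an integer $d\ge0$ such that
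$$\frac{F(X_t)}{t^de^{\rho t}}=\nu_t(F)+o(1)\quad(F\in\mathcal F),\qquad\nu_t=\sum_\omega e^{i\omega t}\eta_\omega.\tag{6}$$
The sum is finite. The functionals $\eta_\omega$ are not all zero, vanish on $Z_\theta$, and satisfy $\eta_\omega Q_t=e^{(\rho+i\omega)t}\eta_\omega$.

We claim that $\nu_t\in\mathcal M_+$ for every real $t$. Apply Lemma 3 to the left side of (6) at the times $t+t_n$, where $t_n$ are return times. This gives a measure $\hat\nu_t\in\mathcal M_+$ that agrees with $\nu_t$ on $\mathcal F$. The measures $\hat\nu_tQ_1$ and $e^\rho\hat\nu_{t+1}$ agree on cylinders, and so are equal. The masses $\hat\nu_t(\ell)$ are bounded in $t$, and $\theta<\rho$. Hence, for $F\in Z_\theta$,
$$\hat\nu_t(F)=e^{-\rho n}\hat\nu_{t-n}(Q_nF)\longrightarrow0.$$
Thus $\hat\nu_t$ and $\nu_t$ agree on both $Z_\theta$ and $E_\theta$, which proves the claim.

Each $\eta_\omega$ is the time average of $e^{-i\omega t}\nu_t$. It lies in the finite-dimensional span of the $\nu_t$, so it is a complex shift-invariant measure. Positivity of $\nu_t$ gives $|\eta_\omega(w)|\le\eta_0(w)$, and in particular $\eta_0\ne0$. By Lemma 9, $\nu_t=\eta_0$ for all $t$.

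Now (6) shows that the frequencies converge to $\nu=\eta_0/\eta_0(\ell)$, and that $|X_t|\sim\eta_0(\ell)t^de^{\rho t}$. By (1), $|X_t|/n_t\to\rho$.

For the last assertion, choose an admissible $\theta<\epsilon$. A steady state of rate at least $\epsilon$ vanishes on $Z_\theta$, so it is a left eigenvector of $L$ on $E_\theta$. ∎

A steady state of rate $\rho$ gives $m(t)\ge e^{\rho t}$. So linear growth has probability zero unless $\gamma>0$.

### B. Irreducible Rules

Irreducibility enters only through the following lemma.

**Lemma 11.** *Let the rule be irreducible. If $G\in\mathcal B$ is nonnegative and unbounded, then $Q_1G\ge c\ell-C$ for some $c>0$.*

*Proof:* Choose $w$ with $G(w)\ge2D(G)+1$. On a string with $j$ disjoint occurrences of $w$, the value of $G$ is at least $jG(w)-2jD(G)\ge j$.

Let $k$ be given by irreducibility, and split $x$ into $\lfloor|x|/k\rfloor$ pieces of length $k$ and a remainder. For each of the finitely many possible pieces, fix a sequence of rewrites that produces $w$. With probability at least some $c'>0$, the descendant of a piece makes exactly these transitions during $[0,1]$, since all competing rates are bounded. The descendants are disjoint, so $Q_1G(x)\ge c'\lfloor|x|/k\rfloor$. ∎

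**Lemma 12.** *Let the rule be irreducible, with $\gamma>0$. There are a nonnegative $h\in\mathcal B$, a steady state $\mu$ of rate $\gamma$, and an $\alpha>0$, such that $Q_th=e^{\gamma t}h$, $h\ge c\ell-C$, and*
$$\|e^{-\gamma t}Q_tF-\mu(F)h\|\le Ce^{-\alpha t}\|F\|\qquad(F\in\mathcal B).\tag{7}$$

*Proof:* Fix an admissible $\theta<\gamma$. Since $|Q_tF(x)|\le\|F\|m(t)|x|$, every eigenvalue on $E_\theta$ has real part at most $\gamma$. Since $\|Q_t\ell\|\ge m(t)$, the Jordan form gives
$$Q_t\ell=t^de^{\gamma t}\Big(\sum_\omega e^{i\omega t}h_\omega+o(1)\Big),$$
where the $h_\omega$ are not all zero and $Lh_\omega=(\gamma+i\omega)h_\omega$. Using return times, we see that the sum is nonnegative at every string and time. Averaging gives $|h_\omega|\le h_0$. So $h=h_0$ is a nonzero, nonnegative eigenfunction with eigenvalue $\gamma$.

The function $h$ is unbounded, because $Q_t$ does not increase the supremum norm. Lemma 11 gives $h\ge c\ell-C$. Applying $Q_t$ to this inequality yields $m(t)\le Ce^{\gamma t}$. Hence the eigenvalues with real part $\gamma$ have no nontrivial Jordan blocks, and $d=0$.

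The sum of their eigenspaces is closed under complex conjugation. Along return times, $e^{-\gamma t_n}Q_{t_n}$ tends to the identity on it. Let $F$ be a real function in this sum, and put
$$a=\limsup_{|x|\to\infty}\frac{F(x)}{h(x)},\qquad G=ah-F.$$
Then $a$ is finite and $\liminf_{|x|\to\infty}G(x)/|x|=0$. From $G(x^n)\le n(G(x)+D(G))$ we get $G\ge-D(G)$. Applying $e^{-\gamma t_n}Q_{t_n}$ and passing to the limit gives $G\ge0$.

If $G$ were unbounded, Lemma 11 would give $Q_1G\ge ch-C$. Applying $e^{-\gamma t_n}Q_{t_n-1}$ would then give $G\ge ce^{-\gamma}h$, contrary to the choice of $a$. So $G$ is bounded, and $G=\lim e^{-\gamma t_n}Q_{t_n}G=0$.

Thus $\gamma$ is a simple eigenvalue and all others have smaller real part. Theorem 6 gives (7) for a bounded functional $\mu$ with $\mu(\ell)=1$ and $\mu Q_t=e^{\gamma t}\mu$. Finally, choose $x$ with $h(x)>0$. Lemma 3, applied to $\xi_n(F)=e^{-\gamma n}Q_nF(x)/h(x)$, shows that $\mu\in\mathcal M_+$. ∎

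By (7) and Lemma 7, every perturbed copy satisfies
$$\mathbb E|Y_t|\le Ce^{\gamma t}(1+|Y_0|).\tag{8}$$
We can now prove the positive-rates theorem for growing strings.

**Theorem 13.** *Let the rule be irreducible, with $\gamma>0$. There is an $\alpha>0$ for which the following hold.*

1. *For every shift-invariant probability measure $\nu$ and every $w$,*
$$|\nu^{(t)}(w)-\mu(w)|\le C_we^{-\alpha t}.$$
*In particular, $\mu$ is the only steady state.*
2. *For every seed $s$, the length stays bounded with probability at most $C/|s|$. Almost surely on the complementary event, $e^{-\gamma t}|X_t|$ has a limit $W\in(0,\infty)$, and*
$$|S(n)|/n\to\gamma,\qquad\mathrm{fr}_w(S(n))=\mu(w)+O(n^{-\alpha})\quad\text{for all }w.$$

*Proof:* We have $\nu(h)\ge c$ for every shift-invariant probability measure $\nu$. Part 1 follows from (7) with $F=N_w$ and $F=\ell$.

By Lemma 7,
$$e^{-\gamma r}h(X_r)=h(s)+A_r+M_r,$$
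where $A$ has total variation at most $C$. By (8), $\sup_r\mathbb EM_r^2\le C|s|$. So the left side converges almost surely to some $W\ge0$. Since $h(s)\ge c|s|-C$, Chebyshev's inequality gives $\Pr(W=0)\le C/|s|$.

By the Markov property, the conditional probability of $\{W=0\}$ given the history up to time $t$ is at most $C/|X_t|$. Lévy's zero–one law shows that $W>0$ almost surely when the length is unbounded. When the length is bounded, $W=0$.

On $\{W>0\}$, Theorem 10 applies, and its limit must be $\mu$. Lemma 3 and (7) give $h(X_t)/|X_t|\to\mu(h)=1$, so $|X_t|\sim We^{\gamma t}$. For the error term, apply Lemma 8 with $b=\gamma$ and $F=N_w-\mu(w)\ell$. Together with (7), it gives
$$F(X_t)=O(e^{(\gamma-\alpha)t}+e^{3\gamma t/4}).$$
Divide by $|X_t|$, use (1), and decrease $\alpha$ if necessary. ∎

The hypothesis $\gamma>0$ cannot be weakened to $\gamma\ge0$. The non-ergodic system of Gács [6] has positive rates and preserves the length.

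**Example 14.** The binary process of Ramos and Toom [16] flips a letter at rate $q_0>0$, duplicates a letter at rate $q_1$, and deletes a pair $01$ or $10$ at a third rate. After rescaling time it is an irreducible local model. Whenever $\gamma>0$, it is ergodic by Theorem 13, and symmetry gives $\mu(0)=1/2$.

Since $L(N_0-N_1)=(q_1-2q_0)(N_0-N_1)$, we have $\gamma\ge q_1-2q_0$. The process is therefore ergodic for all $q_1>2q_0$, however large the deletion rate is. For no choice of rates does it have a growing steady state with unequal letter frequencies. □

## V. Memory of the Seed

Unless stated otherwise, the rule in this section is irreducible, with $\gamma>0$. The limiting frequencies then carry no information about the seed, so we turn to the fluctuations.

Put $\tilde N_w=N_w-\mu(w)\ell$. The *second exponent* $\gamma_2$ is the infimum of the $\beta>0$ such that $Q_t\tilde N_w(x)=O(e^{\beta t})$ for each $w$ and $x$. By (7), $\gamma_2<\gamma$. For admissible $\theta<\gamma$, there are two cases of interest.

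- If $\theta>\gamma_2$, then all $\tilde N_w$ lie in $Z_\theta$. Indeed, a nonzero element of $E_\theta$ grows faster than $e^{\theta t}$ at some string.
- If $\theta<\gamma_2$, then some $\Pi\tilde N_w$ is nonzero. It is annihilated by $\mu$, so it is not a multiple of $h$. Hence $L$ has an eigenvalue $z$ with $\theta<\operatorname{Re}z<\gamma$.

### A. Below the Threshold: $\gamma_2<\gamma/2$

**Theorem 15.** *Suppose $\gamma_2<\gamma/2$, and take a seed with $\Pr(W>0)>0$. For every $k$, conditionally on $\{W>0\}$, the vector*
$$\sqrt{|X_t|}\,\big(\mathrm{fr}_w(X_t)-\mu(w)\big)_{w\in\Sigma^k}$$
*converges in law to a centered, possibly degenerate, Gaussian vector. The limit is independent of $W$, and its covariance does not depend on the seed.*

*Proof:* Let $F$ be a real linear combination of the $\tilde N_w$. Then $\|Q_rF\|\le Ce^{\beta r}$ for some $\beta\in(0,\gamma/2)$. Take the martingale of Lemma 7 and put $\tilde M=e^{-\gamma t/2}M$. We have $e^{-\gamma t/2}F(X_t)=\tilde M_t+o(1)$, and the jumps of $\tilde M$ are at most $\epsilon_t=Ce^{(\beta-\gamma/2)t}$. Also,
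$$\langle\tilde M\rangle_t=e^{-\gamma t}\int_0^t\Gamma_{Q_rF}(X_{t-r})\,dr+o(1),$$
where the error comes from boundary moves, and
$$\Gamma_G(x)=\sum_{x=yuy'}\sum_v\pi(u\to v)\big(G(yvy')-G(yuy')\big)^2.$$

Keeping only the $j$ letters of $y$ and of $y'$ nearest to $u$ changes each difference by at most $4D_j(G)$. So $\Gamma_G$ is a linear combination of substring counts, up to an error $C\|G\|D_j(G)|x|+O_j(1)$. By Theorem 13,
$$e^{-\gamma t}\Gamma_G(X_t)\to W\bar\Gamma(G)$$
for all real $G\in\mathcal B$, where $\bar\Gamma(G)$ depends only on $G$ and the rule. The normalized integrand above is at most $Ce^{(2\beta-\gamma)r}\sup_{t'}e^{-\gamma t'}|X_{t'}|$. Dominated convergence gives, almost surely,
$$\langle\tilde M\rangle_t\to\sigma^2W,\qquad\sigma^2=\int_0^\infty e^{-\gamma r}\bar\Gamma(Q_rF)\,dr.$$

Fix $\lambda\in\mathbb R$ and $K>0$. Let $\tau$ be the smaller of $t$ and the time at which $\langle\tilde M\rangle$ reaches $K$. The exponential martingale of $i\lambda\tilde M$ has the form
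$$\mathcal E_r=\exp\Big(i\lambda\tilde M_r+\tfrac12\lambda^2\langle\tilde M\rangle_r(1+O(\epsilon_t))\Big).$$
Up to $\tau$ it is bounded uniformly in $t$. For fixed $r$, $\mathcal E_{r\wedge\tau}\to1$ in probability as $t\to\infty$. Hence $\mathbb E[V\mathcal E_\tau]\to\mathbb EV$ for every bounded $V$ determined by a finite time interval. By approximation in $L^1$, this holds for every bounded function $V$ of the history.

Replace $V$ by $Ve^{-\lambda^2\sigma^2W/2}\mathbf 1\{\sigma^2W<K\}$, and then let $K\to\infty$. We obtain
$$\mathbb E[Ve^{i\lambda\tilde M_t}]\to\mathbb E[Ve^{-\lambda^2\sigma^2W/2}].$$
So $(W,\tilde M_t)$ converges in law to $(W,\sigma\sqrt W\,\mathcal N)$, with $\mathcal N$ an independent standard normal variable. The theorem follows from $|X_t|\sim We^{\gamma t}$ and the Cramér–Wold device. ∎

### B. Above the Threshold: $\gamma_2>\gamma/2$

In this case there is a nonzero $\phi\in\mathcal B$ with $Q_t\phi=e^{zt}\phi$, where $\beta=\operatorname{Re}z$ lies in $(\gamma/2,\gamma)$. We use $\phi$ to carry data and $h$ to locate it. Put
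$$\Phi_n(x)=\big(e^{-\gamma n}h(x),\,e^{-zn}\phi(x)\big).$$
Choose $p>2$ so large that $a=\frac12+\frac1p$ satisfies $a\gamma<\beta$. The reader does not know which letters descend from which part of the seed, so we need an estimate that holds for all prefixes at once.

**Lemma 16.** *Let $Y_t$ be the descendant of a substring $y$ of the seed. There is a random variable $\Lambda$, with $\mathbb E\Lambda\le C(1+|y|)^a$, such that the following hold for all integers $n\ge0$.*

1. *$|\Phi_n(Y_n)-\Phi_0(y)|\le\Lambda$.*
2. *For every prefix $x$ of $Y_n$, some prefix $x^\circ$ of $y$ has $|\Phi_n(x)-\Phi_0(x^\circ)|\le\Lambda$.*

*Proof:* Condition on the history up to time $n$. Let $x_0,\dots,x_N$ be the prefixes of $Y_n$, in increasing order, and let $x_i'$ be their descendants at time $n+1$. Let $\Lambda_n$ be the maximum over $i$ of the quantities
$$|h(x_i')-e^\gamma h(x_i)|,\qquad|\phi(x_i')-e^z\phi(x_i)|,\qquad|x_{i+1}'|-|x_i'|.$$
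Each has conditional $p$th moment at most $C(1+N)^{p/2}$. For the first two, use Lemma 7, the Burkholder–Davis–Gundy inequality, and (2). For the third, apply (2) to the descendant of one letter. Summing the $p$th moments shows that the conditional mean of $\Lambda_n$ is at most $C(1+N)^a$. By Jensen's inequality and (8),
$$\mathbb E\Lambda_n\le C(1+|y|)^ae^{a\gamma n}.$$

Every prefix $x$ of $Y_{n+1}$ extends some $x_i'$ by at most $\Lambda_n$ letters. Thus
$$|\Phi_{n+1}(x)-\Phi_n(x_i)|\le Ce^{-\beta n}\Lambda_n.$$
For $x=Y_{n+1}$ we may take $x_i=Y_n$. Iterating proves both claims with $\Lambda=C\sum_ne^{-\beta n}\Lambda_n$. ∎

**Theorem 17.** *If $\gamma_2>\gamma/2$, then $\mathsf{stor}>0$.*

*Proof:* For $F\in\mathcal B$, almost additivity shows that $\bar F(w)=\lim F(w^n)/n$ exists and is within $D(F)$ of $F(w)$. We have $\bar h(w)\ge c|w|$. Call $\bar\phi(w)/\bar h(w)$ the *slope* of $w\in\Sigma^+$.

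If all words had the same slope $\sigma$, then $\phi-\sigma h$ would be bounded. So would $e^{zt}\phi-\sigma e^{\gamma t}h$, uniformly in $t$, which forces $\phi=0$. Hence some words $w,w'$ have different slopes. As $n\to\infty$, the slope of $w^{jn}(w')^n$ tends to
$$\frac{j\bar\phi(w)+\bar\phi(w')}{j\bar h(w)+\bar h(w')}.$$
These limits are distinct for distinct $j$. We may therefore fix words $w_1,\dots,w_{256}$ with distinct slopes $\sigma_1,\dots,\sigma_{256}$.

Let $B$ be a large constant, and let $y_j$ consist of $\lfloor B/\bar h(w_j)\rfloor$ copies of $w_j$. Then $|h(y_j)-B|\le C$, and every prefix $x$ of $y_j$ has $|\phi(x)-\sigma_jh(x)|\le C$. Here and below, $C$ does not depend on $B$.

Put $k=\lfloor m/\max_j|y_j|\rfloor$, and choose $U_1,\dots,U_k$ independently and uniformly from $\{1,\dots,256\}$. The seed is $y_{U_1}\cdots y_{U_k}$, padded to length $m$ with a fixed letter.

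Fix an integer time $n$, and call the descendant of $y_{U_i}$ the $i$th *block*. Let $\Lambda^{(i)}$ be its variable from Lemma 16, so that $\mathbb E\Lambda^{(i)}\le CB^a$. By subtracting the estimates for two prefixes, every substring $x$ of this block satisfies
$$|e^{-zn}\phi(x)-\sigma_{U_i}e^{-\gamma n}h(x)|\le C(\Lambda^{(i)}+1).\tag{9}$$

Define the *height* of a cut in $X_n$ as the value of $e^{-\gamma n}h$ on the prefix ending there. Adjacent heights differ by at most $C$. Since $h\ge0$, a height exceeds any later height by at most $C$. Let $g_i$ be the height at the end of block $i$, with $g_0=0$. Then
$$|g_i-g_{i-1}-B|\le\Lambda^{(i)}+C.$$

We give the reader the side information $K=(K_1,\dots,K_k)$, where $K_i=\lfloor4g_i/B\rfloor$. For large $B$, we have $\mathbb E|K_i-K_{i-1}-4|\le2$. An integer variable with mean absolute value at most $2$ has entropy at most $1+\log_2(27/4)<4$. Thus $H(K)\le4k$.

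To decode $U_i$, the reader finds the first cuts whose heights reach $(K_{i-1}+2)B/4$ and $(K_{i-1}+3)B/4$. Both levels lie between $g_{i-1}+B/4$ and $g_{i-1}+3B/4$.

Suppose $\Lambda^{(i)}\le\epsilon B$, with $\epsilon$ small and $B$ large. Then both cuts lie in block $i$, and the substring $x$ between them has $e^{-\gamma n}h(x)=B/4+O(1)$. By (9),
$$\left|\frac{e^{-zn}\phi(x)}{e^{-\gamma n}h(x)}-\sigma_{U_i}\right|\le C(\epsilon+1/B).$$
For small enough $\epsilon$ and large enough $B$, the nearest slope identifies $U_i$. Since $a<1$, we may further enlarge $B$ so that $\Pr(\Lambda^{(i)}>\epsilon B)\le1/8$. None of these choices depends on $m$ or $n$.

Fano's inequality gives $H(U_i\mid X_n,K)\le2$. Subtracting the cost of the side information,
$$I(s;X_n)\ge H(U_1,\dots,U_k)-H(K)-\sum_iH(U_i\mid X_n,K)\ge2k.$$
Since $I(s;X_t)$ is nonincreasing in $t$, this bound holds at all times. ∎

**Example 18.** Consider $S^{\rm tan}_{\delta_0,\delta_1}$ with $0<\delta_0,\delta_1<1$, for which $\gamma=1$. No rewritten occurrence straddles a cut, so (5) gives $D(Q_tF)\le D(F)$. For $F\in E_\theta$ it follows that $D(F)\le\|Q_{-t}F\|\to0$. Thus $E_\theta$ lies in the span of $N_0$ and $N_1$.

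The eigenfunctions in this span are $\ell$ and $\delta_0N_0-\delta_1N_1$, with eigenvalues $1$ and $1-\delta_0-\delta_1$. Hence $\gamma_2=\max\{0,1-\delta_0-\delta_1\}$. Noisy tandem duplication therefore has positive storage capacity when $\delta_0+\delta_1<1/2$. Theorem 15 applies when $\delta_0+\delta_1>1/2$. □

### C. Duplications, Deletions and Substitutions

Finally, we give a matching converse for the binary tandem-duplication and substitution systems of [11], with deletions added. Irreducibility and growth are not assumed here.

**Theorem 19.** *Let $\Sigma=\{0,1\}$, and consider the rule*
$$\pi(u\to uu)=q_{|u|},\qquad\pi(u\to\varepsilon)=d_{|u|},\qquad\pi(a\to\bar a)=q_0>0,$$
*with finitely many nonzero parameters. Put $\kappa=\sum_{j\ge1}j(q_j-d_j)$.*

1. *If $\kappa>4q_0$, then $\mathsf{stor}>0$.*
2. *If $\kappa<4q_0$, then $I(s;X_t)\to0$ for every random seed of fixed length. In particular, $\mathsf{stor}=0$.*

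*Proof:* Put $F=N_0-N_1$. Away from the ends, each letter lies in exactly $j$ windows of length $j$. Therefore, uniformly over all strings,
$$L\ell=\kappa\ell+O(1),\qquad LF=(\kappa-2q_0)F+O(1).$$

If $\kappa>4q_0$, integration gives $Q_t\ell=e^{\kappa t}(\ell+O(1))$ and $Q_tF=e^{(\kappa-2q_0)t}(F+O(1))$. Thus $\gamma=\kappa$. The rule is irreducible, and symmetry gives $F=2\tilde N_0$. Hence $\gamma_2\ge\kappa-2q_0>\gamma/2$, and Theorem 17 applies.

For part 2 we use the following bound from [5]. Suppose a uniform bit is sent from the root of a finite tree through independent binary symmetric channels. Its mutual information with the bits at the leaves is at most the sum of the squared correlations between the root and the leaves. By symmetry, the uniform input maximizes the mutual information, so the bound holds for every input law.

The duplications and deletions up to time $t$ determine a genealogical forest, which is independent of $s\in\Sigma^m$. Given this forest, its trees are independent channels, one for each seed letter. Each surviving letter has correlation $e^{-2q_0t}$ with a uniform bit at its root. Revealing the forest gives
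$$I(s;X_t)\le e^{-4q_0t}\,\mathbb E|X_t|\le(m+Ct)\,e^{(\max\{\kappa,0\}-4q_0)t}\longrightarrow0.$$
∎

For the system $S^{\rm tsb}_\delta$ discussed in [4], we have $q_0=\delta$ and $q_1=1-\delta$. Its threshold is $\delta=1/5$.

## VI. Conclusion

We proved that every local Pólya string model has limiting substring frequencies when it grows, and that irreducibility makes the limit unique. No closed equations or drift conditions are needed. The reason is Lemma 5: the interaction across a long middle part is bounded independently of time, so only finitely many modes can grow faster than a given positive rate.

Growth has two opposite effects on stored data. In the presence of substitutions, no local mechanism can keep a bit in the limiting frequencies of a growing string. Yet growth that is fast relative to the noise preserves a linear amount of information in the fluctuations.

Several questions remain open. We have not treated growth that is subexponential in time, or the boundary case $\gamma_2=\gamma/2$. Below the threshold, Theorem 15 concerns only substring frequencies. Outside the family of Theorem 19, we do not know when a reader of the whole string can do better. The value of $\mathsf{stor}$ above the threshold is also unknown, as are codes that attain it. Finally, end duplication, interspersed duplication and unbounded duplication lengths are not local, and would require an extension of the method.
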